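\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E\,}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Xs}{\mathcal X}
\newcommand{\Us}{\mathcal U}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nin}{n^{X_d}_\infty}
\newcommand{\pf}[1]{\noindent\textbf{Proof of #1.}\quad}
\newcommand{\stp}{\quad$\Box$\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Average case approximation complexity of tensor degrees of Gaussian processes in the uniform and $L_p$ norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

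\begin{abstract}
Let $X_d$ be the $d$-th tensor degree of a Gaussian process $X$. We study the number $n^{X_d}(\e)$ of linear functionals needed to approximate $X_d$ with relative average error $\e$. In $L_2$ it is known to grow exponentially in $d$ unless $X$ has rank one. We treat the uniform norm, where there is no eigenvalue formula and the answer is different. For every process with polynomial metric entropy, all $d$ and all small $\e$, we determine the order of $\ln n^{X_d}(\e)$ up to an additive term $O(\ln\e^{-1})$. The curse of dimensionality occurs if and only if the variance of $X$ is maximal at two points that are not perfectly correlated. We also characterize weak and quasi-polynomial tractability.

Under regularity assumptions we find exact logarithmic asymptotics in the exponential and intermediate regimes. For the Brownian sheet the complexity is polynomial in $d$, with exponent $(2+o(1))\log_2\e^{-1}$ as $\e\to0$. For every finite $p$ the curse persists in $L_p$, and we obtain two terms of the logarithmic asymptotics.
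\end{abstract}

\section{Introduction}

The \textit{average case approximation complexity} of a centered random element of a normed space is the least number of continuous linear functionals from which it can be recovered with relative mean square error at most $\e$ (see \cite{Rit}, \cite{NW}). In a Hilbert space this number can be read off from the eigenvalues of the covariance operator. In other spaces no such formula is available.

The basic multivariate model is the \textit{tensor degree} $X_d$ of a process $X$ with covariance $K$. It is the centered Gaussian field with covariance $\prod_{j=1}^dK(s_j,t_j)$. The Brownian sheet is the tensor degree of the Wiener process, and the Brownian pillow is that of the Brownian bridge. Lifshits and Tulyakova \cite{LT} proved that in $L_2$ every non-trivial tensor degree has the curse of dimensionality. Khartov \cite{Kh} formulated the problem for normed spaces and developed the asymptotic theory for Hilbert spaces, with $\e$ fixed and $d\to\infty$. This leaves open the question of how hard it is to approximate the sample paths uniformly.

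We answer this question. The uniform complexity $\nin(\e)$ is governed by the behaviour of $X$ near the maxima of its variance. Theorem \ref{main} expresses the order of $\ln\nin(\e)$ through one explicit concave function, and the upper bound is attained by function values on a sparse grid. Three kinds of growth occur. For fixed $\e$ and large $d$ we obtain, for example,
\begin{align*}
\ln\nin(\e)&\sim E_\infty d&&\text{(Ornstein--Uhlenbeck sheet)},\\
\ln\nin(\e)&\sim\bigl(\tfrac23\,d\ln\e^{-1}\bigr)^{1/2}\ln d&&\text{(Brownian pillow)},\\
\ln\nin(\e)&=\bigl(2\log_2\e^{-1}+O(\ln\ln\e^{-1})\bigr)\ln d&&\text{(Brownian sheet, small $\e$)}.
\end{align*}
Here $E_\infty>0$ is the largest entropy of the eigenvalues of $K$ over all probability measures on the parameter set. In $L_p$ with $p<\infty$, all three fields have the curse of dimensionality.

Section 2 gives the setting and reviews earlier work. Section 3 contains two estimates for general Gaussian fields. Sections 4 and 5 treat tensor degrees in the uniform norm and in $L_p$, respectively. Standard tools are collected in the Appendix.

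We use the following notation. Hilbert norms are written $|\cdot|$. The orthogonal projection onto $V$ is $P_V$, and $Q_V=I-P_V$. The operator $\langle\cdot,x\rangle x$ is written $xx^*$. For a positive operator $R$, $\Lambda_n(R)$ is the sum of its $n$ largest eigenvalues. For a set $A$, $\rad A=\sup_{x\in A}|x|$, and $N(A,\delta)$ is the least number of closed $\delta$-balls that cover $A$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $X$ and on parameters declared fixed.

\section{Basic definitions and problem setting}

Let $X(t)$ be a centered Gaussian process on a compact metric space $T$, with continuous covariance $K$, variance $v(t)=K(t,t)$ and correlation function $r$. We write $X(t)=g(x_t)$. Here the vectors $x_t$ span a Hilbert space $\Hs$, $\langle x_s,x_t\rangle=K(s,t)$, and $g$ is an isonormal process, so that $\E g(x)g(x')=\langle x,x'\rangle$. We always assume:
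\begin{itemize}
\item[(A1)] $\max_Tv=1$ and $\dim\Hs\ge2$;
\item[(A2)] $N(\{x_t:t\in T\},\delta)\le C\delta^{-D}$ for some $D\ge1$ and all $\delta\in(0,1]$.
\end{itemize}
The first condition is a normalization and excludes rank one. The second holds for every H\"older continuous covariance on a compact subset of a Euclidean space.

For $t\in T^d$ put $x_t=x_{t_1}\otimes\dots\otimes x_{t_d}\in\Hs^{\otimes d}$, and $u_t=x_t/|x_t|$ if $x_t\ne0$. Then $X_d(t)=g(x_t)$. By (A2), $X_d$ has continuous paths.

Let $\|\cdot\|_\infty$ be the norm of $C(T^d)$. For $1\le p<\infty$ let $\|\cdot\|_p$ be the norm of $L_p(\mu^{\otimes d})$, where $\mu$ is a finite measure on $T$ with full support. Define
\begin{gather*}
e^{X_d}_p(n)=\inf\Bigl(\E\Bigl\|X_d-\sum_{k=1}^nl_k(X_d)\psi_k\Bigr\|_p^2\Bigr)^{1/2},\\
n^{X_d}_p(\e)=\min\bigl\{n\in\N:e^{X_d}_p(n)\le\e\,e^{X_d}_p(0)\bigr\},\qquad\e\in(0,1).
\end{gather*}
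The infimum is over all elements $\psi_k$ of the space and all continuous linear functionals $l_k$. With $n=n^{X_d}_p(\e)$, the problem is called (see \cite{NW})
\begin{itemize}
\item \textit{weakly tractable} if $\ln n=o(d+\e^{-1})$ as $d+\e^{-1}\to\infty$;
\item \textit{quasi-polynomially tractable} if $\ln n\le C(1+\ln\e^{-1})(1+\ln d)$ for all $d,\e$;
\item \textit{polynomially tractable} if $\ln n\le C(1+\ln\e^{-1}+\ln d)$ for all $d,\e$.
\end{itemize}
It has the \textit{curse of dimensionality} if $n$ grows at least exponentially in $d$ for some $\e$.

The earlier results on the dependence on $d$ that we know of concern $p=2$. In \cite{LT} it is shown that $\ln n^{X_d}_2(\e)=Ed+\sigma\Phi^{-1}(1-\e^2)\sqrt d+o(\sqrt d)$, where $E$ is the entropy of the normalized eigenvalues and $\Phi$ is the standard normal distribution function. Exact asymptotics were found in \cite{Ser} and \cite{Kh11}. Heavy spectra and non-identical factors were studied in \cite{Kh}, \cite{KhL} and \cite{LPW}.

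For the uniform norm and fixed $d$, K\"uhn and Linde \cite{KL} found the order of the error for fractional Brownian sheets, with constants depending on $d$. Kunsch \cite{Kun} studied uniform approximation of unit balls of tensor product Hilbert spaces. He proved the curse for deterministic algorithms in several such spaces, including the Wiener sheet space on $[-1,1]^d$, and broke it by randomization, using expected suprema of Gaussian fields. A contrast between $L_2$ and $L_\infty$ similar to ours is known for discrepancy \cite{HNWW}.

Several ideas below come from elsewhere. Proposition \ref{lower} combines trace duality for Gaussian norms (see \cite{Pis}) with Ismagilov's bound for widths \cite{Ism}. The grid in Theorem \ref{main} is of Smolyak type \cite{Sm}. The constant $E_\infty$ is the capacity of a pure state channel \cite{HJSWW}, and the subspaces in Theorem \ref{cap} are modelled on quantum source coding \cite{Sch}, \cite{JH}. The competition between variance and correlation exponents in Theorem \ref{inter} is familiar from the theory of Gaussian extremes \cite{Pit}. Encoding eigenvalues by independent random variables goes back to \cite{LT}.

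\section{Approximation of general Gaussian random fields}

Let $Y(t)=g(x_t)$ be any Gaussian field with continuous paths on a compact space, and define $e^Y_p(n)$ as above. Functionals $l_1,\dots,l_n$ correspond to a subspace $V$ of dimension at most $n$. The field $g(Q_Vx_t)$ is independent of their values, so by Jensen's inequality the conditional expectation $g(P_Vx_t)$ is the best approximation based on them. The vectors that represent continuous functionals are dense. Hence
\begin{equation}\label{geom}
e^Y_p(n)=\inf_{\dim V\le n}\bigl(\E\|g(Q_Vx_\cdot)\|_p^2\bigr)^{1/2}.
\end{equation}
If $V$ is spanned by vectors $x_t$, this approximation uses only the corresponding function values. For a set $A$ in a Hilbert space we write
\[
w(A)=\E\sup_{x\in A}|g(x)|.
\]

\subsection{A lower bound in the uniform norm}

The following inequality is our substitute for the eigenvalue formula. Here $A_1\otimes A_2=\{x\otimes b:x\in A_1,\ b\in A_2\}$.

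\begin{Proposition}\label{lower}
Let $A_1\subset\Hs_1$ and $A_2\subset\Hs_2$ be compact. Let $\nu$ be a probability measure on $A_1$, and $R=\int xx^*\dd\nu(x)$. If $V\subset\Hs_1\otimes\Hs_2$ and $\dim V\le n<N$, then
\[
w\bigl(Q_V(A_1\otimes A_2)\bigr)\ge(1-n/N)\,w(A_2)\bigl(\tr R-\Lambda_N(R)\bigr)^{1/2}.
\]
\end{Proposition}
\pf{Proposition \ref{lower}}
We may assume that $A_2$ is finite and symmetric, with $w(A_2)>0$. Let $\zeta$ be a standard Gaussian vector in $\spn A_2$. Let $b(\zeta)\in A_2$ attain $F(\zeta)=\max_{b\in A_2}\langle\zeta,b\rangle$, so that $b=\nabla F$ almost everywhere. Put $\Theta=\E b(\zeta)\zeta^*$. Then $\tr\Theta=w(A_2)$.

Integration by parts gives $\Theta=\E F(\zeta)(\zeta\zeta^*-I)$, so $\Theta$ is symmetric. By convexity of $F$, the function $\langle b(\zeta),y\rangle$ is non-decreasing along lines parallel to $y$. Hence $\langle\Theta y,y\rangle\ge0$. Let $(\theta_k,\varphi_k)$ be the eigenpairs of $\Theta$, and define an operator $M$ on $\Hs_1$ by
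\[
\langle Mx,z\rangle=\frac1{w(A_2)}\sum_k\theta_k\langle P_V(x\otimes\varphi_k),z\otimes\varphi_k\rangle.
\]
Then $0\le M\le I$ and $\tr M\le n$.

Fix $x\in A_1$ and a unit vector $z\in\Hs_1$. Realize $\zeta$ as $\sum_kg(z\otimes\varphi_k)\varphi_k$. Conditioning on $\zeta$, we get
\begin{align*}
w\bigl(Q_V(A_1\otimes A_2)\bigr)&\ge\E g\bigl(Q_V(x\otimes b(\zeta))\bigr)
=\sum_k\theta_k\langle Q_V(x\otimes\varphi_k),z\otimes\varphi_k\rangle\\
&=w(A_2)\langle(I-M)x,z\rangle.
\end{align*}
Thus the left side is at least $w(A_2)|(I-M)x|$. Let $V_1$ be spanned by $N$ leading eigenvectors of $M$. The other eigenvalues are at most $n/N$, so $|(I-M)x|\ge(1-n/N)|Q_{V_1}x|$. Finally,
\[
\max_{x\in A_1}|Q_{V_1}x|^2\ge\tr(Q_{V_1}R)\ge\tr R-\Lambda_N(R).\quad\Box
\]

\subsection{A spectral estimate in $L_p$}

Fix $1\le p<\infty$. Let $\nu$ be the probability measure proportional to $|x_t|^p\dd\mu(t)$, and put $\rho=\int u_tu_t^*\dd\nu(t)$. Then $\tr\rho=1$. Let $P_y$ be the spectral projection of $\rho$ for the eigenvalues that are at least $e^{-y}$, and set
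\[
\Delta(y)=\Bigl(\int|u_t-P_yu_t|^p\dd\nu(t)\Bigr)^{1/p}.
\]

\begin{Proposition}\label{spec}
Let $\delta=C_p\Lambda_1(\rho)^{1/\max(2,p)}$, where $C_p$ is a large constant depending only on $p$. For all $n$ and $y$,
\[
\frac{e^Y_p(\lfloor e^y\rfloor)}{e^Y_p(0)}\le\Delta(y)+\delta,\qquad
\frac{e^Y_p(n)}{e^Y_p(0)}\ge\Delta(y)-(ne^{-y})^{1/\max(4,p)}-\delta.
\]
\end{Proposition}
\pf{Proposition \ref{spec}}
Normalize $Y$ so that $\E\|Y\|_p^p=1$. By Fubini's theorem,
\[
\bigl(\E\|g(Q_Vx_\cdot)\|_p^p\bigr)^{1/p}=a_V:=\Bigl(\int|Q_Vu_t|^p\dd\nu\Bigr)^{1/p}.
\]
For $|z|\le1$ we have $\|\langle z,u_\cdot\rangle\|_{L_p(\nu)}\le\Lambda_1(\rho)^{1/\max(2,p)}$. By Gaussian concentration (G2) and \eqref{geom}, the ratio $e^Y_p(n)/e^Y_p(0)$ therefore differs from $\inf_{\dim V\le n}a_V$ by at most $\delta$. The first inequality follows, since $P_y$ has rank at most $e^y$.

For the second, put $z_t=u_t-P_yu_t$. Then
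\[
|Q_Vu_t|\,|z_t|\ge\langle Q_Vu_t,z_t\rangle\ge|z_t|^2-|P_Vz_t|,
\]
which implies $|Q_Vu_t|\ge|z_t|-|P_Vz_t|^{1/2}$. It remains to use Minkowski's inequality together with $|P_Vz_t|\le1$ and $\int|P_Vz_t|^2\dd\nu\le ne^{-y}$.\stp

\section{Approximation of tensor degrees in the uniform norm}

Fix $t_0\in T$ with $v(t_0)=1$, and let
\[
h(t)=v(t)-K(t,t_0)^2
\]
be the conditional variance of $X(t)$ given $X(t_0)$. Put
\[
\Xs_d=\{x_t:t\in T^d\},\qquad W_d=w(\Xs_d),\qquad\ell_d(n)=\inf_{\dim V\le n}w(Q_V\Xs_d).
\]
By \eqref{geom} and (G2),
\begin{equation}\label{ell}
\ell_d(n)\le e^{X_d}_\infty(n)\le\min\{2\ell_d(n),\,\ell_d(n)+1\}.
\end{equation}
The sequence $W_d$ is non-decreasing, and
\begin{equation}\label{W}
W_{k+l}\le W_k+W_l,\qquad W_d\ge c\sqrt{\ln(d+1)}.
\end{equation}
The first inequality is (G3). For the second, take $t_1$ with $h(t_1)>0$ and apply (G1) to the $d$ points with one coordinate $t_1$ and all others $t_0$. In particular, $e^{X_d}_\infty(0)\sim W_d$.

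We will often use that unit vectors $u_j,u_j'$ satisfy
\begin{equation}\label{prod}
\Bigl|\bigotimes_ju_j-\bigotimes_ju_j'\Bigr|^2\le\sum_j|u_j-u_j'|^2.
\end{equation}
This follows from $1-ab\le(1-a)+(1-b)$ for $a,b\le1$. For a probability measure $\nu$ on $T$ we write $R_\nu=\int x_tx_t^*\dd\nu(t)$. Its non-zero eigenvalues are those of the kernel $K$ in $L_2(\nu)$.

\begin{Lemma}\label{basis}
There are points $\tau_1=t_0,\tau_2,\dots$ and an orthonormal basis $f_1=x_{t_0},f_2,\dots$ of $\Hs$ such that, for all $i$ and $t$,
\[
\spn\{f_1,\dots,f_i\}=\spn\{x_{\tau_1},\dots,x_{\tau_i}\},\qquad\sum_{j>i}\langle x_t,f_j\rangle^2\le Ci^{-2/D}.
\]
If $\gamma=1/(4D)$ and $Gf_i=i^\gamma f_i$, then $t\mapsto Gx_t$ is continuous and $w(G\Xs_1)<\infty$.
\end{Lemma}
\pf{Lemma \ref{basis}}
List $x_{t_0}$ and then $2^{-j}$-nets of $\Xs_1$ with at most $C2^{jD}$ points, for $j=0,1,\dots$. Delete linearly dependent vectors and orthonormalize. This gives the first claim. Summation over dyadic blocks of indices gives $|G^2x_t|\le C$. Hence $|G(x_s-x_t)|^2\le C|x_s-x_t|$, and (G4) applies.\stp

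The \textit{degree} of a basis tensor $f_{i_1}\otimes\dots\otimes f_{i_d}$ is the number of indices $i_j>1$. Let $\Pi_k$ be the projection onto the span of the basis tensors of degree greater than $k$.

\subsection{Order of growth and tractability}

For $s\ge0$ define
\[
B(s)=\max\Bigl\{\int h\dd\nu:\ \int(1-v)\dd\nu\le s\Bigr\},
\]
where $\nu$ runs over the probability measures on $T$. The function $B$ is concave and non-decreasing, and $0<B(1)\le1$. By compactness it is continuous at zero. Concavity gives, for $s>0$,
\begin{equation}\label{B}
B(s)\ge B(1)\min(s,1),\qquad h(t)\le B(1-v(t))\le B(s)\Bigl(1+\frac{1-v(t)}s\Bigr).
\end{equation}

\begin{Theorem}\label{main}
There are constants $c,C,\e_0>0$, depending only on $X$, such that for all $d\in\N$ and $\e\le\e_0$,
\[
c\,m\ln\frac{ed}m\le\ln\nin(\e)\le C\Bigl(m\ln\frac{ed}m+\ln\frac1\e\Bigr),\qquad m=d\,B\Bigl(\frac{\ln\e^{-1}}d\Bigr).
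\]
The upper bound is attained by a linear algorithm that uses only function values.
\end{Theorem}

A small residual variance does not suffice for the upper bound, because $W_d$ may be much smaller than the entropy integral of $\Xs_d$. We compare the residual with $W_d$ directly, using the sets
\[
\Us_y=\{\pm u_t:t\in T^d,\ |x_t|^2\ge e^{-y}\}.
\]

\begin{Lemma}\label{shell}
For all $l,d\in\N$ we have $w(\Us_l)\le Cl^{3/2}W_d$.
\end{Lemma}
\pf{Lemma \ref{shell}}
Let $|x_t|^2\ge e^{-l}$. Call $j$ a cut if the integer part of $-\sum_{i\le j}\ln v(t_i)$ increases at step $j$. There are at most $l$ cuts, and hence at most $(d+1)^l$ possible sets of cuts.

The cuts separate at most $l+1$ blocks of consecutive coordinates. On each block $\prod v(t_i)\ge e^{-1}$, so the normalized vectors of a block form a set with $w\le\sqrt e\,W_d$. At a cut, the factor lies in $\{u_s:s\in T,\ v(s)\ge e^{-l}\}$. This set has covering numbers at most $(Ce^{l/2}/\delta)^D$, so it has $w\le C\sqrt l$ by (G4).

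Apply (G3) for each set of cuts, and (G2) to their union. We get
\[
w(\Us_l)\le(l+1)\sqrt e\,W_d+Cl^{3/2}+\sqrt{2l\ln(d+1)}.
\]
Now use \eqref{W}.\stp

\pf{Theorem \ref{main}}
Put $L=\ln\e^{-1}\ge1$ and $s=L/d$. By \eqref{B},
\begin{equation}\label{m}
B(1)\min(L,d)\le m\le d.
\end{equation}

\textit{Step 1: removing high degrees.} We find an integer $k$ such that
\begin{equation}\label{high}
m\le k\le\min(d,Cm),\qquad w(\Pi_k\Xs_d)\le\e W_d/4.
\end{equation}
If $s\ge1$, take $k=d$. Otherwise put $z=B(1)s/(3B(s))$. By \eqref{B}, $z\le1/3$ and $v+3zh\le1+s$.

Define $Jf_1=f_1$ and $Jf_i=\sqrt{1+z}\,f_i$ for $i>1$. Since $h\le v$, for $t\in T$ we have
\[
|Jx_t|^4=(v+zh)^2\le v(v+3zh)\le(1+s)|x_t|^2.
\]
Consequently,
\begin{equation}\label{norm}
|J^{\otimes d}x|\le e^{L/4}|x|^{1/2},\qquad x\in\Xs_d.
\end{equation}

The odd map $\phi(u)=J^{\otimes d}u/|J^{\otimes d}u|$ is $2$-Lipschitz on unit product vectors. To see this, let $\varrho=\langle u,u'\rangle$. If $\varrho\le1/2$, then $|u-u'|\ge1$ and there is nothing to prove. If $\varrho>1/2$, choose the factors so that all $\varrho_j=\langle u_j,u_j'\rangle$ are positive. Radial projection from outside the unit ball is $1$-Lipschitz. So \eqref{prod} gives
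\[
|\phi(u)-\phi(u')|^2\le2(1+z)\sum_j(1-\varrho_j)\le\tfrac83\ln\varrho^{-1}\le\tfrac{16}3(1-\varrho)=\tfrac83|u-u'|^2.
\]

Split $\Xs_d$ into the shells $e^{-l}\le|x|^2\le e^{1-l}$. By \eqref{norm}, (G1) and Lemma \ref{shell},
\[
w(J^{\otimes d}\Xs_d)\le\sum_{l\ge1}e^{L/4}e^{(1-l)/4}\cdot2w(\Us_l)\le Ce^{L/4}W_d.
\]
For every vector $x$ we have $|\Pi_kx|\le(1+z)^{-k/2}|J^{\otimes d}x|$. Also $z=B(1)L/(3m)$. Hence, by (G1),
\[
w(\Pi_k\Xs_d)\le C\exp\Bigl(\frac L4-\frac{B(1)kL}{12m}\Bigr)W_d.
\]
Thus \eqref{high} holds for $k=\min(d,\lceil C_1m\rceil)$ with a large constant $C_1$.

\textit{Step 2: the sparse grid.} Let $V$ be spanned by the basis tensors of degree at most $k$ with $\prod_ji_j\le N$, where $N\ge1$ is chosen below. This index set is downward closed. By Lemma \ref{basis}, $V$ is therefore spanned by the vectors $x_{(\tau_{i_1},\dots,\tau_{i_d})}$ with the same indices. Moreover,
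\[
\dim V\le N^2\sum_{j\le k}\binom dj\Bigl(\sum_{i\ge2}i^{-2}\Bigr)^j\le N^2(ed/k)^k.
\]

Write $Q_V=\Pi_k+\Pi'$. Put $\lambda=\sqrt{k/d}$, $Ff_1=f_1$, and $Ff_i=\lambda i^\gamma f_i$ for $i>1$. Then $|\Pi'x|\le N^{-\gamma}\lambda^{-k}|F^{\otimes d}x|$ on $\spn\Xs_d$. By Lemma \ref{basis}, $(\rad F\Xs_1)^2\le1+Ck/d$ and $w(F\Xs_1)\le C$. So (G1) and (G3) give
\[
w(\Pi'\Xs_d)\le N^{-\gamma}(d/k)^{k/2}\,Cd\,e^{Ck}.
\]
The function $x\ln(ed/x)$ increases on $(0,d]$, so $\ln d\le k\ln(ed/k)$. We can therefore make the last bound at most $\e W_d/4$ with $\ln N\le C(k\ln(ed/k)+L)$. Then $w(Q_V\Xs_d)\le\e W_d/2$. The upper bound follows from \eqref{ell} and \eqref{high}.

\textit{Step 3: the lower bound.} Suppose first that $m\ge96$. Let $\nu_1$ attain $B(s)$, and put
\[
\nu=(\nu_1+\delta_{t_0})/2,\qquad k=\lfloor d/2\rfloor,\qquad n=\nin(\e).
\]
Then $1\ge\tr R_\nu\ge1-\min(s,1)/2\ge e^{-s}$, so $(\tr R_\nu)^k\ge\sqrt\e$. Also
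\[
(\tr R_\nu)^2-\tr R_\nu^2=\iint\bigl(v(t)v(t')-K(t,t')^2\bigr)\dd\nu\dd\nu\ge B(s)/2.
\]
Hence $\rho=R_\nu/\tr R_\nu$ satisfies $(1-\tr\rho^2)/2\ge q:=B(s)/4$.

Apply Proposition \ref{lower} to $\Xs_k\otimes\Xs_{d-k}$ with the measure $\nu^{\otimes k}$ and $N=2n$. By \eqref{ell} and \eqref{W},
\[
2\e W_d\ge\ell_d(n)\ge\tfrac14W_d\,\e^{1/4}\bigl(1-\Lambda_{2n}(\rho^{\otimes k})\bigr)^{1/2}.
\]
For small $\e_0$ this gives $\Lambda_{2n}(\rho^{\otimes k})>1/2$.

Put $j=\lfloor kq/2\rfloor$. Since $kq\ge m/12\ge8$, Chebyshev's inequality shows that a binomial $(k,q)$ variable is at most $j$ with probability at most $1/2$. By Lemma \ref{eig}(ii), $2n>\binom kj\ge(2/q)^j$. Hence
\[
\ln n\ge j\ln q^{-1}\ge\frac m{48}\ln\frac{4d}m.
\]

Finally, choose $\e_0$ so that $B(1)\ln\e_0^{-1}\ge96$. By \eqref{m}, the case $m<96$ then occurs only for $d<96/B(1)$. For these finitely many $d$, condition (A1) lets us decrease $\e_0$ so that $\nin(\e)\ge2$. This suffices, since $m\ln(ed/m)\le d$.\stp

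\begin{Corollary}\label{tract}
Consider approximation of $X_d$ in the uniform norm.
\begin{itemize}
\item[(i)] If $v(s)=v(t)=1$ and $|K(s,t)|<1$ for some $s,t\in T$, the problem has the curse of dimensionality. Otherwise it is weakly tractable.
\item[(ii)] It is quasi-polynomially tractable if and only if $h\le C(1-v)$ on $T$ for some $C$.
\item[(iii)] It is never polynomially tractable.
\end{itemize}
\end{Corollary}
\pf{Corollary \ref{tract}}
Upper bounds for $\e>\e_0$ follow by monotonicity, so let $\e\le\e_0$.

(i) The condition means that $B(0)>0$, and then $m\ge B(0)d$. Suppose $B(0)=0$ and fix $\eta>0$. By continuity, $m\ln(ed/m)\le\eta d$ if $L/d$ is small enough. Otherwise $m\ln(ed/m)\le d\le C_\eta L$. This gives weak tractability.

(ii) If $h\le C(1-v)$, then $B(1)\le m\le CL$, and the upper bound applies. Conversely, quasi-polynomial tractability at $\e=\e_0$ forces $m$ to be bounded in $d$. Then $B(s)\le Cs$, and we use \eqref{B}.

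(iii) By \eqref{m}, $\liminf_{d\to\infty}\ln\nin(\e)/\ln d\ge c\ln\e^{-1}$, which is unbounded as $\e\to0$.\stp

\subsection{Logarithmic asymptotics of the approximation complexity}

In this subsection $\e\in(0,1)$ is arbitrary and fixed. Let $E(\nu)=\sum_i\lambda_i\ln\lambda_i^{-1}$, where $\lambda_i$ are the eigenvalues of $R_\nu$. Put
\[
E_\infty=\sup\{E(\nu):\nu\text{ is a probability measure on }\{v=1\}\}.
\]
By Lemma \ref{basis}, $\lambda_i\le Ci^{-1-2/D}$ uniformly in $\nu$, so $E_\infty<\infty$. It is positive exactly when $B(0)>0$.

\begin{Theorem}\label{cap}
For every $\e\in(0,1)$,
\[
(1-2\e)E_\infty\le\liminf_{d\to\infty}\frac{\ln\nin(\e)}d\le\limsup_{d\to\infty}\frac{\ln\nin(\e)}d\le E_\infty.
\]
Suppose in addition that $v\equiv1$, and that for some $D_0>0$ and every non-empty open $U\subset T$,
\begin{equation}\label{hom}
\ln N(\{x_t:t\in U\},\delta)\sim D_0\ln\delta^{-1},\qquad\delta\to0.
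\end{equation}
Then $\ln\nin(\e)=E_\infty d+o(d)$ for every $\e\in(0,1)$.
\end{Theorem}

The sharp lower bounds here and in the next theorem rest on a packing argument.

\begin{Lemma}\label{pack}
Fix $\chi,\theta>0$ and $y\ge0$. Let $\nu_d$ be probability measures on finite sets $S_d\subset\{v>0\}$, and put $\rho_d=\int u_tu_t^*\dd\nu_d$. Suppose that $\ln|S_d|=O(\ln d)$, that all atoms of $\nu_d$ have mass at most $d^{-\chi}$, and that $|r(s,t)|\le1-d^{\theta-1}$ for distinct $s,t\in S_d$. Suppose also that
\[
\nu_d^{\otimes d}\{t:|x_t|^2\ge e^{-y}\}\to1,\qquad\Lambda_{n_d}(\rho_d^{\otimes d})\to0.
\]
Then $\ell_d(n_d)\ge(e^{-y/2}-o(1))\sqrt{2\chi d\ln d}$.
\end{Lemma}
\pf{Lemma \ref{pack}}
Let $\dim V\le n_d$. Then $\int|P_Vu_t|^2\dd\nu_d^{\otimes d}\le\Lambda_{n_d}(\rho_d^{\otimes d})$. So the points with $|x_t|^2\ge e^{-y}$ and $|P_Vu_t|=o(1)$, uniformly in $V$, have measure at least $1/2$. There are at least $d^{\chi d}/2$ of them.

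A Hamming ball of radius $d^{1-\theta/2}$ in $S_d^d$ has $e^{o(d)}$ points. We can therefore select $d^{\chi d}e^{-o(d)}$ of these points with mutual Hamming distances greater than $d^{1-\theta/2}$. For two selected points, $|\langle u_s,u_t\rangle|\le\exp(-d^{\theta/2})$. Hence $|Q_Vu_s-Q_Vu_t|^2\ge2-o(1)$. Apply (G1) and $|g(Q_Vx_t)|\ge e^{-y/2}|g(Q_Vu_t)|$.\stp

\pf{Theorem \ref{cap}}
Fix a small $\eta>0$.

\textit{Step 1: the upper bound.} Define $\rho_0f_i=\frac12i^{-2}f_i$. For a probability measure $\nu$ on $T$ put $\rho=(1-\eta)R_\nu+\eta\rho_0$, so that $\tr\rho\le1$. For $0<\theta\le\gamma$ put $\psi(t)=|\rho^{-\theta/2}x_t|^2$.

By the L\"owner--Heinz inequality, $|\rho^{-\theta/2}x|\le C|Gx|$. So $\psi$ is finite and continuous. The same inequality gives
\[
\int\psi\dd\nu\le(1-\eta)^{-\theta}\sum_i\lambda_i^{1-\theta}.
\]
If $\nu$ is not concentrated on $\{v=1\}$, the right side tends to $\tr R_\nu<1$ as $\theta\to0$. Otherwise it equals $1+\theta(E(\nu)-\ln(1-\eta))+o(\theta)$. In both cases there is $\theta>0$ with
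\begin{equation}\label{open}
\int\psi\dd\nu<e^{\theta(E_\infty+2\eta)}.
\end{equation}
For fixed $(\rho,\theta)$, this inequality defines a weakly open set of measures $\nu$. By compactness, finitely many pairs $(\rho,\theta)$ serve for all $\nu$.

Let $V$ be the sum, over these pairs, of the spectral subspaces of $\rho^{\otimes d}$ for the eigenvalues that are at least $e^{-(E_\infty+3\eta)d}$. Then $\dim V\le Ce^{(E_\infty+3\eta)d}$. Given $t\in T^d$, choose a pair for which \eqref{open} holds with the empirical measure of $t_1,\dots,t_d$. By the arithmetic--geometric mean inequality,
\[
|Q_Vx_t|^2\le e^{-\theta(E_\infty+3\eta)d}\prod_j\psi(t_j)\le e^{-\theta\eta d}.
\]
Since $N(\Xs_d,\delta)\le(Cd/\delta)^{Dd}$, (G4) gives $w(Q_V\Xs_d)\to0$. This proves the upper bound.

\textit{Step 2: the general lower bound.} Let $\e<1/2$, and let $j$ be the largest integer below $1/\e$. Then $\e<1/j\le2\e$. Put $k=d-\lceil d/j\rceil$, so that $W_{d-k}\ge W_d/j$ by \eqref{W}.

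Take $\nu$ on $\{v=1\}$ with $E(\nu)>\eta$, and put $N=\lfloor e^{(E(\nu)-\eta)k}\rfloor$. By Lemma \ref{eig}(i) and the law of large numbers, $\Lambda_N(R_\nu^{\otimes k})\to0$. Proposition \ref{lower} gives $\ell_d(\lfloor N/d\rfloor)\ge(1/j-o(1))W_d$. Hence $\nin(\e)>N/d$ for large $d$, which proves the lower bound.

\textit{Step 3: the homogeneous case.} By \eqref{prod}, \eqref{hom} and Lemma \ref{ent},
\[
W_d\le(1+o(1))\sqrt{D_0d\ln d}.
\]
Choose $\nu$ and $A$ such that the truncated entropy $\sum_i\lambda_i\min(\ln\lambda_i^{-1},A)$ of $R_\nu$ exceeds $E_\infty-\eta$. The eigenvalue sequence is $1$-Lipschitz from the trace norm to $\ell_1$, so the truncated entropy is continuous in the trace norm. We may thus take $\nu=\sum p_i\delta_{t_i}$ finitely supported. Merging collinear vectors, we may also assume that $|K(t_i,t_j)|<1$ for $i\ne j$.

Take small open neighbourhoods $U_i$ of $t_i$, so that $K>0$ on $U_i\times U_i$ and $|K|\le1-c$ on $U_i\times U_j$ for $i\ne j$. In $U_i$ choose a maximal set of points whose vectors $x_t$ are $d^{\eta-1/2}$-separated. Define $\nu_d$ by spreading the mass $p_i$ uniformly over this set.

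If the $U_i$ are small enough, the truncated entropy of $\rho_d=R_{\nu_d}$ exceeds $E_\infty-2\eta$ for all $d$. Lemma \ref{eig}(i) and Chebyshev's inequality for the truncated variables give $\Lambda_{n_d}(\rho_d^{\otimes d})\to0$ for $n_d=\lfloor e^{(E_\infty-3\eta)d}\rfloor$. By \eqref{hom}, Lemma \ref{pack} applies with $y=0$, $\theta=\eta$ and $\chi=(1/2-2\eta)D_0$. Therefore
\[
\ell_d(n_d)\ge\bigl(\sqrt{1-4\eta}-o(1)\bigr)W_d.
\]
For small $\eta$ and large $d$ this gives $\nin(\e)>n_d$.\stp

We turn to a single maximum at which the variance is flatter than the correlation.

\begin{Theorem}\label{inter}
Let $T$ be a compact interval containing $t_0=0$, and let $v(t)<1$ for $t\ne0$. Suppose that, as $s,t\to0$,
\[
1-r(s,t)\sim a|s-t|^\alpha,\qquad1-v(t)\sim b|t|^\beta,
\]
where $a,b>0$ and $0<\alpha<\beta$. Let $\kappa$ be the supremum of $\E|\xi-\xi'|^\alpha$ over independent identically distributed $\xi,\xi'$ with values in the cone generated by $T$ and with $\E|\xi|^\beta\le1$. Then, for every $\e\in(0,1)$,
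\[
\ln\nin(\e)\sim\frac\alpha\beta\,a\kappa\Bigl(\frac{2\ln\e^{-1}}b\Bigr)^{\alpha/\beta}d^{1-\alpha/\beta}\ln d,\qquad d\to\infty.
\]
\end{Theorem}
\pf{Theorem \ref{inter}}
Put
\[
s_d=d^{-1/\beta},\quad m_d=ds_d^\alpha,\quad\kappa_y=a\kappa(y/b)^{\alpha/\beta},\quad\omega_d^2=2(1/\alpha-1/\beta)d\ln d.
\]
By compactness, $-\ln v(t)\ge c|t|^\beta$ on $T$.

\textit{Step 1: points of small variance.} Fix $l\in\N$. Fix also an interval $I\subset T$, a neighbourhood of zero, on which $1-r(s,t)\le2a|s-t|^\alpha$. We estimate $N(\Us_l,\delta)$ for $\delta\le1$.

If $|x_t|^2\ge e^{-l}$, then $\sum|t_j|^\beta\le C$, so at most $C$ coordinates lie outside $I$. By (A2), $(Cd/\delta)^C$ choices describe their positions and their factors in $u_t$, with total error at most $\delta/2$.

Round the other coordinates towards zero to multiples of $(\delta^2/(16ad))^{1/\alpha}$. By \eqref{prod}, this moves $u_t$ by at most $\delta/2$. The result is described by integers $i_j$ with $\sum|i_j|^\beta\le dz^\beta$, where $z=Cd^{1/\alpha-1/\beta}\delta^{-2/\alpha}\ge1$. The number of such integer vectors is at most
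\[
e^d\Bigl(\sum_{i\in\mathbb Z}e^{-|i/z|^\beta}\Bigr)^d\le(Cz)^d.
\]
Thus $\Us_l$ satisfies the assumption of Lemma \ref{ent}, and $w(\Us_l)\le(1+o(1))\omega_d$.

By Lemma \ref{shell}, the vectors of $\Xs_d$ with $|x|^2<e^{-l}$ form a set with $w\le CW_d\sum_{j>l}j^{3/2}e^{-j/2}$, where $C$ does not depend on $l$. Letting $l\to\infty$, we obtain $W_d\le(1+o(1))\omega_d$ and, for fixed $y>0$,
\begin{equation}\label{small}
w\{x\in\Xs_d:|x|^2<e^{-y}\}\le(e^{-y/2}+o(1))\omega_d.
\end{equation}

\textit{Step 2: the lower bound.} Fix $y>0$ and a small $\eta>0$. By truncation and smoothing, there is a bounded variable $\xi$ in the cone, with bounded density, such that
\[
b\,\E|\xi|^\beta<y,\qquad a\,\E|\xi-\xi'|^\alpha>(1-\eta)\kappa_y.
\]
Let $\nu_d$ be the law of $s_d\xi$ rounded towards zero to a multiple of $d^{\eta-1/\alpha}$. For large $d$, the assumptions of Lemma \ref{pack} on atoms and correlations hold with $\chi=1/\alpha-1/\beta-2\eta$ and $\theta=\alpha\eta/2$. The assumption on $|x_t|$ follows from Chebyshev's inequality. Moreover,
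\[
\tfrac12(1-\tr\rho_d^2)=\tfrac12\iint(1-r^2)\dd\nu_d\dd\nu_d\ge q:=(1-\eta)\kappa_ys_d^\alpha.
\]
Put $n_d=\binom d{\lfloor(1-\eta)dq\rfloor}$. Since $dq\to\infty$, Lemma \ref{eig}(ii) gives $\Lambda_{n_d}(\rho_d^{\otimes d})\to0$. Hence
\[
\ell_d(n_d)\ge(e^{-y/2}-o(1))\sqrt{2\chi d\ln d},\qquad\ln n_d\sim(1-\eta)^2\frac\alpha\beta\kappa_ym_d\ln d.
\]
Letting $y,\eta\to0$ shows that $W_d\sim\omega_d$. Taking $y<2\ln\e^{-1}$ and $\eta$ small then gives the required lower bound.

\textit{Step 3: the upper bound.} Fix $y>2\ln\e^{-1}$ and a small $\eta>0$. Constants in this step do not depend on $\eta$. Let $\Gamma$ be the set of multiples of $\eta s_d$ in $T\cap[-s_d/\eta,s_d/\eta]$, and put $V_1=\spn\{u_s:s\in\Gamma\}$. By Lemma \ref{basis} there is $V_2\supset V_1$, with $\dim V_2\le d^C$ for large $d$, such that $\dist(u_s,V_2)\le1/d$ whenever $v(s)\ge e^{-y}$.

Let $|x_t|^2\ge e^{-y}$. If $|t_j|\le s_d/\eta$, round $t_j$ towards zero to a point $t_j'\in\Gamma$. Otherwise put $t_j'=0$, and note that $|t_j|^\alpha\le(s_d/\eta)^{\alpha-\beta}|t_j|^\beta$. Uniformly in $t$, we get $b\sum|t_j'|^\beta\le y+o(1)$ and
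\begin{equation}\label{round}
\sum_j\dist(u_{t_j},\R u_{t_j'})^2\le\eta_1m_d,\qquad\eta_1=C(\eta^\alpha+\eta^{\beta-\alpha}).
\end{equation}
Let $\bar u=d^{-1}\sum u_{t_j'}$ and $f=\bar u/|\bar u|\in V_1$. By Jensen's inequality and the definition of $\kappa$,
\[
\sum_j\dist(u_{t_j'},\R f)^2\le d(1-|\bar u|^2)=\frac1d\sum_{i,j}\bigl(1-r(t_i',t_j')\bigr)\le(\kappa_y+o(1))m_d.
\]
With \eqref{round}, this gives $\sum_j\dist(u_{t_j},\R f)^2\le\bigl((\sqrt{\kappa_y}+\sqrt{\eta_1})^2+o(1)\bigr)m_d$.

Choose an orthonormal basis of $\Hs$ adapted to the chain $\R f\subset V_1\subset V_2$. The squared coordinates of $u_t$ in the product basis form a product probability measure. By Chebyshev's inequality, mass $1-o(1)$ is carried by the basis tensors with the following properties:
\begin{itemize}
\item at most $k=\lceil((\sqrt{\kappa_y}+\sqrt{\eta_1})^2+\eta_1)m_d\rceil$ factors differ from $f$;
\item at most $2\eta_1m_d$ factors lie outside $V_1$;
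\item no factor lies outside $V_2$.
\end{itemize}
There are at most $(ed/k)^k(|\Gamma|+1)^k(\dim V_2)^{2\eta_1m_d}$ such tensors.

The vector $f$ depends only on the empirical measure of the $t_j'$, so it takes at most $(d+1)^{|\Gamma|}$ values. Let $V$ be the span of the above tensors for all these values. Then $\rad(Q_V\Us_y)\to0$ and
\[
\ln\dim V\le\Bigl(\frac\alpha\beta\kappa_y+C\sqrt{\eta_1}+o(1)\Bigr)m_d\ln d.
\]
Lemma \ref{ent} and \eqref{small} give $w(Q_V\Xs_d)\le(e^{-y/2}+o(1))W_d$. Since $e^{-y/2}<\e$, we have $\nin(\e)\le\dim V$ for large $d$. Let $\eta\to0$ and $y\downarrow2\ln\e^{-1}$.\stp

\subsection{Applications}

For the Wiener process on $[0,1]$ we have $t_0=1$, $v(t)=t$ and $h(t)=t(1-t)\le1-v(t)$. So the Brownian sheet is quasi-polynomially tractable. We can identify the exponent of $d$ to leading order in $\e$.

\begin{Theorem}\label{sheet}
Let $X_d$ be the Brownian sheet on $[0,1]^d$. There are integers
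\[
k_\pm(\e)=2\log_2\e^{-1}+O(\ln\ln\e^{-1}),\qquad\e\to0,
\]
such that, for every small $\e$ and all sufficiently large $d$,
\[
c(\e)\,d^{\,k_-(\e)}\le\nin(\e)\le C(\e)\,(d\ln d)^{k_+(\e)}.
\]
\end{Theorem}
\pf{Theorem \ref{sheet}}
Use the coordinates $y_j=\ln(1/t_j)$. Then $|x_t|^2=e^{-\sum y_j}$ and $|x_t-x_{t'}|^2\le\sum|y_j-y_j'|$.

If $\sum y_j>2\ln\delta^{-1}$, then $|x_t|<\delta$. For the other points, round each $y_j$ down to a multiple of $\delta^2/d$. Counting the results gives $N(\Xs_d,\delta)\le(C/\delta)^{3d}$.

On the other hand, $\{0,1/d\}^d$ contains $e^{cd}$ points with mutual Hamming distances at least $d/4$. For them $|x_t-x_{t'}|^2\ge1/(4e)$. Hence $W_d\ge c\sqrt d$ by (G1).

\textit{Upper bound.} Fix $k\in\N$. Since $v+h\le1$, the operator $J$ with $z=1$ gives
\[
|\Pi_kx_t|^2\le2^{-k}\prod_j\bigl(v(t_j)+h(t_j)\bigr)\le2^{-k}.
\]
Put $\eta=2^{-k}/(k+1)$. Let $\Gamma$ consist of $0$ and the numbers $\eta d^{-1}(1+\eta)^i\le k$, $i\ge0$. Then $|\Gamma|\le C_k\ln(ed)$. Let $V$ be spanned by the $x_t$ for which all $y_j$ lie in $\Gamma$ and at most $k$ of them are non-zero. Then $\dim V\le(1+d|\Gamma|)^k$.

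If $\sum y_j>k$, then $|x_t|^2\le2^{-k}$. Otherwise, rounding each $y_j$ down to $\Gamma$ gives a point $t'$ with $|x_t-x_{t'}|^2\le\eta(1+k)=2^{-k}$. Expanding the tensor product shows that $(I-\Pi_k)x_{t'}\in V$. Thus $\rad(Q_V\Xs_d)\le2^{1-k/2}$. By (G4),
\[
w(Q_V\Xs_d)\le C\sqrt k\,2^{-k/2}W_d,
\]
with an absolute constant $C$. Let $k_+$ be the least $k$ with $C\sqrt k\,2^{-k/2}\le\e/2$.

\textit{Lower bound.} Fix $k$. Put $l=\lfloor d/2\rfloor$, $t=1-1/(2k)$, and
\[
\nu=(1-q)\delta_1+q\delta_t,\qquad q=\frac k{(1-t^2)l}.
\]
The operator $R_\nu$ has rank two. Its eigenvalues have sum $1-q(1-t)$ and product $q(1-q)t(1-t)$. Hence, as $d\to\infty$,
\[
\lambda_2\sim\frac{kt}{(1+t)l},\qquad\lambda_1=1-\frac{k+o(1)}l.
\]
The $\binom lk$ eigenvalues $\lambda_1^{l-k}\lambda_2^k$ of $R_\nu^{\otimes l}$ have a sum that tends to
\[
e^{-k}\frac{k^k}{k!}\Bigl(\frac t{1+t}\Bigr)^k\ge\frac{c\,2^{-k}}{\sqrt k}.
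\]
If $4n\le\binom lk$, at least half of them are not among the $2n$ largest eigenvalues. Proposition \ref{lower} and \eqref{W} then give $\ell_d(n)\ge ck^{-1/4}2^{-k/2}W_d$ for large $d$, with an absolute constant $c$. Let $k_-$ be the largest $k$ with $ck^{-1/4}2^{-k/2}>2\e$.\stp

\textit{The Brownian pillow.} After rescaling, the bridge has covariance $K(s,t)=(1+s)(1-t)$ for $-1\le s\le t\le1$. Theorem \ref{inter} applies with $a=b=\alpha=1$ and $\beta=2$. If $\phi$ is the quantile function of $\xi$ and $\E\xi^2\le1$, then
\[
\E|\xi-\xi'|=2\int_0^1(2u-1)\phi(u)\dd u\le2/\sqrt3,
\]
with equality for a uniform law. So $\kappa=2/\sqrt3$, and $\ln\nin(\e)\sim(\frac23d\ln\e^{-1})^{1/2}\ln d$.

\textit{Fractional Brownian sheets.} Let $X$ be fractional Brownian motion on $[0,1]$ with Hurst index $H$. If $H\ge1/2$, then $h(t)\le(1-t)^{2H}\le1-v(t)$, and the problem is quasi-polynomially tractable. If $H<1/2$, Theorem \ref{inter} applies at $t_0=1$ with $a=1/2$, $\alpha=b=2H$ and $\beta=1$. Then $\ln\nin(\e)$ has order $d^{1-2H}\ln d$.

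\textit{Euler integrated processes.} Up to normalization, their covariance is $\sum_k\omega_k^{-2j-2}\sin(\omega_ks)\sin(\omega_kt)$, where $\omega_k=\pi(k-1/2)$ and $j\ge1$ is the number of integrations (see \cite{Kh}). The variance is maximal at $t_0=1$. The first term of the series gives $1-v(t)\ge c(1-t)^2$, while $h(t)\le|x_t-x_1|^2\le C(1-t)^2$. So their tensor degrees are quasi-polynomially tractable.

\textit{Stationary processes.} Suppose that $X$ is stationary on an interval, and that $1-K(s,t)$ has exact order $|s-t|^\alpha$ near the diagonal. Then \eqref{hom} holds with $D_0=2/\alpha$, and $\ln\nin(\e)\sim E_\infty d$. This covers the Ornstein--Uhlenbeck and Gaussian kernels.

\section{Approximation of tensor degrees in $L_p$}

Fix $1\le p<\infty$. Let $\nu$ be the probability measure on $T$ proportional to $v^{p/2}\dd\mu$. Let $(\lambda_k,\varphi_k)$ be the eigenpairs of $\rho=\int u_tu_t^*\dd\nu$. Define a random pair $(\tau,U)$ as follows. The point $\tau$ has law $\nu$. Given $\tau$, choose an index $k$ with probability $\langle u_\tau,\varphi_k\rangle^2$, and put $U=\ln\lambda_k^{-1}$.

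Lemma \ref{basis} gives $1-\Lambda_n(\rho)\le Cn^{-\min(2,p)/D}$, so $\E U^2<\infty$. Put
\[
E_p=\E U,\qquad\sigma_1^2=\operatorname{Var}\E(U\mid\tau),\qquad\sigma_2^2=\E\operatorname{Var}(U\mid\tau).
\]
By (A1), $\lambda_1<1$ and $E_p>0$. Let $Z$ be a standard normal variable, and set
\[
\Psi(q)=\E\Bigl[\Phi\Bigl(\frac{\sigma_1Z-q}{\sigma_2}\Bigr)^{p/2}\Bigr].
\]
If $\sigma_2=0$, this means $\Psi(q)=\Prob(\sigma_1Z>q)$.

\begin{Theorem}\label{Lp}
For every $\e\in(0,1)$,
\[
\ln n^{X_d}_p(\e)=E_pd+q_p(\e)\sqrt d+o(\sqrt d),\qquad d\to\infty.
\]
Here $q_p(\e)$ is the unique solution of $\Psi(q)=\e^p$ if $\sigma_1+\sigma_2>0$, and $q_p(\e)=0$ otherwise.
\end{Theorem}
\pf{Theorem \ref{Lp}}
For $X_d$, the measure and the operator of Proposition \ref{spec} are $\nu^{\otimes d}$ and $\rho^{\otimes d}$. Since $\lambda_1^d\to0$, the term $\delta$ there tends to zero. Let $(\tau_j,U_j)$ be independent copies of $(\tau,U)$. Expansion in the product eigenbasis gives
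\[
\Delta(y)^p=\E\Bigl[\Prob\Bigl(\sum_{j\le d}U_j>y\Bigm|\tau_1,\dots,\tau_d\Bigr)^{p/2}\Bigr].
\]
Take $y=E_pd+q\sqrt d$. The sums $S_d=d^{-1/2}\sum_{j\le d}(\E(U_j\mid\tau_j)-E_p)$ converge in law to $\sigma_1Z$.

Suppose that $\sigma_2>0$. By the strong law of large numbers, for almost every sequence $(\tau_j)$ the average conditional variance tends to $\sigma_2^2$ and the conditional Lindeberg condition holds. So the conditional probability above equals $\Phi((S_d-q)/\sigma_2)+o(1)$ almost surely. If $\sigma_2=0$, it is the indicator of $\{S_d>q\}$. In all cases $\Delta(y)^p\to\Psi(q)$.

If $\sigma_1+\sigma_2>0$, then $\Psi$ decreases continuously and strictly from $1$ to $0$. Otherwise it jumps from $1$ to $0$ at zero. For large $d$, Proposition \ref{spec} now gives $n^{X_d}_p(\e)\le e^y$ if $q>q_p(\e)$, and $n^{X_d}_p(\e)>e^y/d$ if $q<q_p(\e)$.\stp

For $p=2$ we have $\Psi(q)=1-\Phi\bigl(q/\sqrt{\sigma_1^2+\sigma_2^2}\bigr)$, and we recover the theorem of \cite{LT}. For other $p$ the two parts of the variance enter separately. The function $q_p$ need not be a normal quantile at level $1-\e^2$, even though $U$ has finite variance. This cannot happen in the Hilbert theory of \cite{Kh}.

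\section{Appendix}

\subsection{Gaussian inequalities}

The following facts are standard; see \cite{LeT}, and \cite{Gor} for the constant in (G3).
\begin{itemize}
\item[(G1)] \textit{Sudakov--Fernique inequality.} If $\phi$ is $L$-Lipschitz on $A$, then $\E\sup_Ag(\phi(x))\le L\,\E\sup_Ag(x)$. Hence $w(\phi(A))\le Lw(A)$ if $\phi$ is odd and $L$-Lipschitz on $A\cup(-A)$. Also $w(S_1A)\le w(S_2A)$ for linear maps with $|S_1x|\le|S_2x|$ on $\spn A$. A set of $N$ points with mutual distances at least $\delta$ has $w\ge c\delta\sqrt{\ln N}$, and $w\ge(1-o(1))\delta\sqrt{\ln N}$ as $N\to\infty$.

\item[(G2)] \textit{Concentration.} Let $Y$ be a centered Gaussian element of a separable Banach space, and $\sigma^2=\sup_{\|l\|\le1}\E l(Y)^2$. Then $\operatorname{Var}\|Y\|\le\sigma^2\le\frac\pi2(\E\|Y\|)^2$ and $0\le(\E\|Y\|^p)^{1/p}-\E\|Y\|\le C_p\sigma$. For subsets $A_1,\dots,A_N$ of the unit ball, $w(\bigcup A_i)\le\max_iw(A_i)+\sqrt{2\ln N}$.

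\item[(G3)] \textit{Chevet's inequality.} $w(A_1\otimes A_2)\le w(A_1)\rad A_2+w(A_2)\rad A_1$.

\item[(G4)] \textit{Dudley's inequality.} $w(A)\le C\int_0^{\rad A}\sqrt{\ln(2N(A,\delta))}\dd\delta$, with an absolute constant $C$. If the integral is finite, $g$ has a continuous version on $A$.
\end{itemize}

\begin{Lemma}\label{ent}
Let $A_d$ lie in the unit ball, let $\omega_d^2/d\to\infty$, and suppose that
\[
\ln N(A_d,\delta)\le\omega_d^2/2+Cd\ln(2/\delta),\qquad0<\delta\le1.
\]
Then $w(A_d)\le(1+o(1))\omega_d$. If $Q_d$ are orthogonal projections with $\rad(Q_dA_d)\to0$, then $w(Q_dA_d)=o(\omega_d)$.
\end{Lemma}
\pf{Lemma \ref{ent}}
Fix $\eta>0$. A minimal $\eta$-net in the unit ball has $w\le(1+o(1))\omega_d$. The differences between the points of $A_d$ and their nearest net points form a set of radius at most $\eta$, with covering numbers at most $N(A_d,\delta)N(A_d,\eta)$. By (G4), this set has $w\le C\eta\omega_d+O(\sqrt d)$. This proves the first claim. The second follows directly from (G4).\stp

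\subsection{Eigenvalues of tensor powers}

We use two facts from operator theory (see \cite{Bh}). The L\"owner--Heinz inequality says that $R\ge R'\ge0$ implies $R^{-\theta}\le R'^{-\theta}$ for $0<\theta\le1$, in the sense of quadratic forms with values in $[0,\infty]$. The Lidskii--Mirsky inequality says that $\sum_i|\lambda_i(R)-\lambda_i(R')|\le\tr|R-R'|$.

\begin{Lemma}\label{eig}
Let $\rho\ge0$ have trace one and eigenvalues $\lambda_1\ge\lambda_2\ge\dots$.
\begin{itemize}
\item[(i)] Let $U_j$ be independent variables, each obtained by choosing $i$ with probability $\lambda_i$ and taking $\ln\lambda_i^{-1}$. Then $\Lambda_n(\rho^{\otimes k})\le\Prob(U_1+\dots+U_k\le y)+ne^{-y}$ for every $y$.
\item[(ii)] If $0<q\le(1-\tr\rho^2)/2$ and $n\le\binom kj$, then $\Lambda_n(\rho^{\otimes k})\le\Prob(\xi\le j)$, where $\xi$ is binomial with parameters $(k,q)$.
\end{itemize}
\end{Lemma}
\pf{Lemma \ref{eig}}
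(i) The probability is the sum of the eigenvalues of $\rho^{\otimes k}$ that are at least $e^{-y}$. Each other eigenvalue is below $e^{-y}$.

(ii) We have $q\le1/2$ and $1-\lambda_1\ge(1-\lambda_1^2)/2\ge q$. So the vector $(1-q,q,0,\dots)$ majorizes $(\lambda_i)$. Tensor products preserve majorization. The $\sum_{i\le j}\binom ki$ largest entries of $(1-q,q)^{\otimes k}$ have sum $\Prob(\xi\le j)$.\stp

\noindent\textit{Keywords and phrases}: Gaussian random fields, tensor degrees, uniform approximation, average case complexity, tractability, curse of dimensionality, Brownian sheet.

\end{document}
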